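\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\bh}{\mathbf h}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}
\title[Propagation of regularity for KPII in the critical space]{On the propagation of regularity for the KPII equation in the critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

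\begin{abstract}
We study solutions of the KPII equation with datum in the scaling critical space $H^{-1/2,0}(\R^2)$, which contains $L^2(\R^2)$. If the datum belongs to $H^s((x_0,\infty)\times\R)$ for a real $s\ge0$, we prove that at every later time the solution belongs to $H^s((b,\infty)\times\R)$ for all $b$. No condition on $\px^{-1}u_0$ is needed. If the datum is in $H^s$ only inside a parabola $x>x_0+\kappa y^2$, the solution is in $H^s_{loc}(\R^2)$ for $0<t<1/(4\kappa)$, and this time is sharp.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real solutions of the initial value problem (IVP) for the Kadomtsev--Petviashvili II (KPII) equation
\begin{equation}\label{KP}
\begin{cases}
\partial_tu+\px^3u+\px^{-1}\py^2u+u\,\px u=0,\qquad (x,y)\in\R^2,\ t>0,\\
u(x,y,0)=u_0(x,y),
\end{cases}
\end{equation}
where $\px^{-1}$ has symbol $(i\xi)^{-1}$. The equation was proposed in \cite{KP} for long waves of small amplitude that depend weakly on the transverse variable; see \cite{KS} for a survey. We ask how rough the datum may be, and on how small a set it has to be regular, for this regularity to spread to the whole plane.

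We first recall the existence theory. Let $S(t)$ be the multiplier with symbol $e^{it(\xi^3-\eta^2/\xi)}$. We read \eqref{KP} as
\begin{equation}\label{duh}
u=S(t)u_0-I(u,u),\qquad I(f,g)(t)=\frac12\int_0^tS(t-t')\px(fg)(t')\,dt'.
\end{equation}
Let $H^{s_1,s_2}$ have the norm $\|\jb\xi^{s_1}\jb\eta^{s_2}\widehat f\|_{L^2}$, with $\jb\cdot^2=1+|\cdot|^2$. Bourgain \cite{B} solved \eqref{KP} globally in $L^2(\R^2)$. The local theory was extended to negative $s_1$ in \cite{TT,IM,H}, and Hadac, Herr and Koch \cite{HHK} reached the space
\[
\cH=H^{-1/2,0}(\R^2),
\]
whose regularity is critical for the scaling of the equation. By a \emph{solution on $[0,T]$} we mean a limit in $C([0,T];\cH)$ of real solutions of \eqref{duh} that belong to $C([0,T];H^\infty(\R^2))$. The solutions of the works just quoted are of this kind.

\begin{TA}[\cite{B,HHK}]
For each real $u_0\in\cH$ there are $T>0$ and a unique solution of \eqref{KP} on $[0,T]$. If $u_0\in L^2(\R^2)$, then $T$ is arbitrary.
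\end{TA}

Isaza, Linares and Ponce found that one-sided regularity travels to the left with infinite speed, first for the generalized KdV equation \cite{ILP1} and then for \eqref{KP}.

\begin{TB}[\cite{ILP}]
Let $u$ solve \eqref{KP} on $[0,T]$, with $u_0,\px^{-1}u_0\in H^{s}(\R^2)$ for some $s>2$. Assume that $u_0\in H^n((x_0,\infty)\times\R)$ for an integer $n\ge3$ and that $\px^{-1}\py^3u_0\in L^2((x_0,\infty)\times\R)$. Then, for all $\epsilon,\nu>0$, the norm of $u(t)$ in $H^n((x_0+\epsilon-\nu t,\infty)\times\R)$ is bounded on $[0,T]$.
\end{TB}

We know of no later improvement of Theorem B. Our first result keeps only the hypothesis on the half-plane, and allows any real order. Sobolev spaces on open sets are spaces of restrictions, with the quotient norm.

\begin{theorem}\label{th1}
Let $u$ be a solution on $[0,T]$ with datum $u_0\in H^{-1/2,0}(\R^2)$. Assume that $u_0\in H^s((x_0,\infty)\times\R)$ for some real $s\ge0$ and $x_0\in\R$. Then, for all $\epsilon,\nu>0$,
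\[
\sup_{t\in[0,T]}\|u(t)\|_{H^s((x_0+\epsilon-\nu t,\infty)\times\R)}<\infty .
\]
In particular this holds for every $T>0$ when $u_0\in L^2(\R^2)$.
\end{theorem}

A half-plane is more than is needed. For $b\in\R$, $\kappa\ge0$ and $4\kappa t<1$, put
\[
\Omega(b,\kappa)=\{(x,y):x>b+\kappa y^2\},\qquad \kappa(t)=\frac{\kappa}{1-4\kappa t}.
\]
The notation $\kappa(t)$ will also be used with other letters in place of $\kappa$. Let $H_m$ be the space with norm $\|m\widehat f\|_{L^2}$, where
\begin{equation}\label{m}
m(\xi,\eta)=\jb\xi^{s_1}\jb\eta^{s_2}\jb{(\xi,\eta)}^{s},\qquad s_1\ge-\tfrac12,\quad s_2,s\ge0.
\end{equation}
This family contains $H^s(\R^2)$, $s\ge0$, and every space $H^{s_1,s_2}\subset\cH$. Theorem \ref{th1} is a special case of our main result.

\begin{theorem}\label{th2}
Let $u$ be a solution on $[0,T]$ with datum $u_0\in\cH$, and assume that $u_0\in H_m(\Omega(x_0,\kappa))$, with $m$ as in \eqref{m}. Let either $\mu=\kappa=0$, or $\mu>\kappa\ge0$ and $4\mu T<1$. Then, for all $\epsilon,\nu>0$,
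\begin{equation}\label{main}
\sup_{t\in[0,T]}\|u(t)\|_{H_m(\Omega(x_0+\epsilon-\nu t,\,\mu(t)))}<\infty .
\end{equation}
\end{theorem}

Every bounded set lies in the region of \eqref{main} when $t>0$ and $\nu$ is large. This gives the following.

\begin{corollary}\label{cor}
Let $u$ be a solution on $[0,T]$ with $u_0\in H^s(\Omega(x_0,\kappa))$, $s\ge0$. Then $u(t)\in H^s_{loc}(\R^2)$ whenever $0<t\le T$ and $4\kappa t<1$. If $u_0$ vanishes on $\Omega(x_0,\kappa)$, then $u(t)\in C^\infty(\R^2)$ at these times.
\end{corollary}

Neither of the conditions $4\kappa t<1$ and $\mu>\kappa$ can be relaxed.

\begin{theorem}\label{th3}
Let $\kappa>0$ and $T=1/(4\kappa)$.

{\rm(a)} There are arbitrarily small $u_0\in L^2(\R^2)$, vanishing on $\Omega(0,\kappa)$, such that $u(t)\in C^\infty(\R^2)$ for $0<t<T$, while $u(T)\notin H^s(O)$ for every $s>0$ and every open ball $O$.

{\rm(b)} Given $t\in(0,T)$ and $b\in\R$, there is $u_0\in L^2(\R^2)$, vanishing on $\Omega(0,\kappa)$, such that $u(t)\notin H^s(\Omega(b,\kappa(t)))$ for every $s>0$.
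\end{theorem}

\begin{remark}
The parabolas come from the group velocity $(-3\xi^2-\eta^2/\xi^2,\,2\eta/\xi)$, see for instance \cite[Section 1.1]{C}. A linear wave that reaches the origin at time $t$ starts in $\{x\ge y^2/(4t)\}$. When $4\kappa t<1$, only a bounded part of this set lies outside $\Omega(x_0,\kappa)$. Theorem \ref{th3}(a) is an instance of dispersive blow-up in the sense of Bona and Saut \cite{BS}.
\end{remark}

\begin{remark}
For the generalized KdV equation, propagation of regularity of non-integer order is due to Kenig, Linares, Ponce and Vega \cite{KLPV}. For \eqref{KP}, Levandosky \cite{L} proved that sufficiently regular data which decay to the right give smooth solutions. Quastel and Rodriguez \cite{QR} recently constructed smooth solutions from bounded measurable data with exponential decay to the right. We assume no decay beyond $u_0\in\cH$.
\end{remark}

The energy method of \cite{ILP} uses a bound for $\nabla u$ in $L^\infty$, which is not available here. Instead we compare $u$ with a solution that is regular everywhere, and estimate the difference with an exponential weight. That such a weight turns dispersion into dissipation is an observation of Kato \cite{K}, exploited for KPII by Mizumachi \cite{M}. Norms that record both dispersion and dissipation were used by Molinet and Ribaud \cite{MR}. The change of variables that straightens the parabolas is the classical one relating \eqref{KP} to Johnson's equation \cite{J,AB}. All the dispersive estimates we need are taken from \cite{HHK}.

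Section 2 contains the function spaces and the weighted linear estimate. Theorem \ref{th2} is proved in Section 3, and Theorem \ref{th3} in Section 4.

\section{Preliminaries}

We write $\zeta=(\xi,\eta)$ and $\tau_hf=f(\cdot+h)$ for $h\in\R^2$, and $\cF$ is the unitary Fourier transform. We fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. By interpolation and duality,
\begin{equation}\label{mult}
\|gf\|_{H^{\pm1/2,0}}\le C(\|g\|_{L^\infty}+\|\px g\|_{L^\infty})\|f\|_{H^{\pm1/2,0}}.
\end{equation}

Fractional derivatives will be replaced by differences. Write $\jb\xi^{1/2}m=m_1\cdots m_k$, where $m_i$ is one of $\jb\xi^{\theta_i}$, $\jb\eta^{\theta_i}$, $\jb\zeta^{\theta_i}$, and $0<\theta_i\le1/4$. In these three cases let $\Sigma_i$ be, respectively, $\{(2^{-n},0):n\ge0\}$, $\{(0,2^{-n}):n\ge0\}$, or the union of both. Then
\[
m_i(\zeta)^2\sim1+\sum_{h\in\Sigma_i}|h|^{-2\theta_i}|e^{ih\cdot\zeta}-1|^2 .
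\]
For $A\subset\{1,\dots,k\}$ and $\bh=(h_i)_{i\in A}\in\prod_{i\in A}\Sigma_i$ set
\[
\Delta_A=\prod_{i\in A}|h_i|^{-\theta_i}(\tau_{h_i}-1),\qquad \tau_A=\prod_{i\in A}\tau_{h_i};
\]
both are the identity if $A=\emptyset$. Plancherel's theorem gives
\begin{equation}\label{equiv}
\|f\|_{H_m}^2\sim\sum_A\sum_{\bh}\|\Delta_Af\|_{\cH}^2 ,
\end{equation}
and there is an exact Leibniz rule,
\begin{equation}\label{leib}
\Delta_A(fg)=\sum_{B\subset A}\Delta_Bf\cdot\tau_B\Delta_{A\setminus B}\,g .
\end{equation}
Apart from the translation $\tau_B$, the two factors in \eqref{leib} depend on disjoint groups of the variables $h_i$. Hence the $\ell^2_\bh$ norm of a product of translation invariant norms of the factors is the product of their $\ell^2$ norms. By \eqref{mult}--\eqref{leib}, multiplication by a function whose derivatives of all orders $\ge0$ are bounded preserves $H_m$.

Let $P_1$ be the sharp projection onto $|\xi|<2$, and $P_N$, $N=2,4,8,\dots$, the one onto $N\le|\xi|<2N$. On a compact time interval $J$ define
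\[
\|g\|_{V^2}=\sup_{t\in J}\|g(t)\|_{L^2}+\sup\Big(\sum_j\|g(t_j)-g(t_{j-1})\|_{L^2}^2\Big)^{1/2},
\]
where the last supremum is over finite increasing sequences in $J$, and
\[
\|f\|_{Y_1}=\sup_{t\in J}\|f(t)\|_{L^2},\quad \|f\|_{Y_N}=\|S(-t)f\|_{V^2}\ \ (N\ge2),\quad
\|f\|_Y^2=\sum_{N\ge1}N^{-1}\|P_Nf\|_{Y_N}^2 .
\]
The $Y$ norm controls $\sup_t\|f(t)\|_\cH$ and is invariant under translations and complex conjugation.

\begin{TC}[\cite{HHK}]
{\rm(i)} If $f_1,f_2,f_3$ have bounded support in $\xi$ and $P_1f_j=0$, then, with $C$ independent of $J$ and of the supports,
\[
\Big|\int_J\int_{\R^2}f_1f_2f_3\Big|\le C\|f_1\|_Y\|f_2\|_Y\|f_3\|_Y .
\]

{\rm(ii)} There is a Banach space $Z\subset C([0,1];\cH)$, on which spatial translations act isometrically, such that
\[
\|S(t)u_0\|_Z\le C\|u_0\|_\cH,\qquad \|f\|_Y\le C\|f\|_Z,\qquad \|I(f,g)\|_Z\le C\|f\|_Z\|g\|_Z .
\]
Here $I$ is given by \eqref{duh} on smooth elements and is extended by continuity.
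\end{TC}

Part (i) is \cite[Proposition 3.1]{HHK}, summed over the two largest frequencies by the Cauchy--Schwarz inequality. In (ii), $Z$ is the space $Z^{-1/2}([0,1])$ of \cite{HHK}. The embedding in $Y$ follows from its definition and from $U^2\subset V^2$. The bilinear bound is the estimate of \cite[Section 3]{HHK} from which Theorem 1.2(i) of that paper is deduced.

By contraction, there is $\delta_0>0$ such that for $\|u_0\|_\cH<\delta_0$ equation \eqref{duh} has a solution $u\in Z$, with
\begin{equation}\label{small}
\|u\|_Z\le C\|u_0\|_\cH,\qquad \|u-\tilde u\|_Z\le C\|u_0-\tilde u_0\|_\cH .
\end{equation}

\begin{lemma}\label{pers}
If $\delta_0$ is small enough, independently of $m$, and $\|u_0\|_{H_m}\le K$, then this solution satisfies
\[
\sup_{t\in[0,1]}\|u(t)\|_{H_m}^2+\sum_A\sum_\bh\|\Delta_Au\|_Z^2\le C(m,K).
\]
\end{lemma}

\begin{proof}
For $A\ne\emptyset$, \eqref{leib} gives
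\[
\Delta_Au=S(t)\Delta_Au_0-I(u+\tau_Au,\Delta_Au)-\sum_{\emptyset\ne B\subsetneq A}I(\Delta_Bu,\tau_B\Delta_{A\setminus B}u).
\]
The second term has $Z$ norm at most $C\delta_0\|\Delta_Au\|_Z$ and is absorbed. Take the $\ell^2_\bh$ norm, argue by induction on $|A|$, and use \eqref{equiv}.
\end{proof}

In particular, small data in $H^\infty$ give solutions in $C([0,1];H^\infty)$. Such solutions are unique by the $L^2$ estimate for differences. Therefore a solution in the sense of Section 1 with $\|u(n)\|_\cH<\delta_0$ agrees on $[n,n+1]$ with the one just constructed. Conversely, \eqref{small} can be iterated over unit intervals. It shows that, given $T$, data of norm at most $r\le r(T)$ in $\cH$ have solutions on $[0,T]$, and that
\begin{equation}\label{nearlin}
\|u(t)-\tilde u(t)-S(t)(u_0-\tilde u_0)\|_\cH\le C_T\,r\,\|u_0-\tilde u_0\|_\cH,\qquad 0\le t\le T.
\end{equation}

Next we introduce the weights. For $a>0$ and $\kappa\ge0$ let
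\[
\rho_{a,\kappa}=e^{a(x-\kappa y^2)},\qquad \Gamma_\kappa=\py+2\kappa y\,\px,\qquad
\Lambda_\kappa W=\big(\jb{D_x}W,\ \jb{D_x}^{-1}\Gamma_\kappa W\big).
\]
We have
\begin{equation}\label{sob}
\|W\|_{L^\infty_yL^2_x}\le\|\Lambda_\kappa W\|_{L^2(\R^2)} .
\end{equation}
Indeed, the shear $x\mapsto x+\kappa y^2$ reduces this to $\kappa=0$, and then
$\|W(\cdot,y)\|_{L^2}^2\le2\|\jb{D_x}W\|_{L^2}\|\jb{D_x}^{-1}\py W\|_{L^2}$.

\begin{lemma}\label{wts}
Fix $a_0,\gamma\in(0,1]$ and $R>0$. Let $a_0\le a\le1$, $0\le(1+\gamma)\kappa\le\mu\le1$, $|\sigma|\le R$, $|h|\le1$ and $b\in\R$. Then, with $C=C(a_0,\gamma,R,m)$,
\begin{align}
\|\rho_{a,\mu}\tau_\sigma f\|_\cH&\le C\|\rho_{a,\kappa}f\|_\cH,\label{w1}\\
\|\rho_{a,\mu}\tau_\sigma(\tau_h-1)f\|_\cH&\le C|h|^{1/2}\|\Lambda_\kappa(\rho_{a,\kappa}f)\|_\cH,\label{w2}\\
\|f\|^2_{H_m(\Omega(b,\mu))}&\le Ce^{-2b}\sum_A\sum_\bh\|\rho_{1,\kappa}\Delta_Af\|_\cH^2.\label{w3}
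\end{align}
\end{lemma}

\begin{proof}
Since $(\mu-\kappa)y^2\ge\frac\gamma2(\mu y)^2$, for fixed $n$ and $C_0$ we have
\begin{equation}\label{gauss}
(1+\mu|y|)^n\exp\big(C_0\mu|y|-a_0(\mu-\kappa)y^2\big)\le C.
\end{equation}
Put $W=\rho_{a,\kappa}f$ and $g_\sigma=(\tau_{-\sigma}\rho_{a,\mu})/\rho_{a,\kappa}$, which is a function of $y$ alone. By \eqref{gauss}, the functions $(1+\mu|y|)g_\sigma$, $\py g_\sigma$ and $\nabla_\sigma g_\sigma$ are bounded for $|\sigma|\le R+1$. As $\rho_{a,\mu}\tau_\sigma f=\tau_\sigma(g_\sigma W)$, we get \eqref{w1}.

The function in \eqref{w2} equals
\[
\tau_{\sigma+h}\big((g_{\sigma+h}-g_\sigma)W\big)+\tau_\sigma(\tau_h-1)(g_\sigma W).
\]
The first term has norm at most $C|h|\|W\|_\cH$. The second has norm at most $C|h|^{1/2}\|\Lambda_0(g_\sigma W)\|_\cH$, because $|\zeta|^{1/2}\le C(\jb\xi+|\eta|/\jb\xi)$. Now \eqref{w2} follows from
$\py(g_\sigma W)=g_\sigma\Gamma_\kappa W-2\kappa y\,g_\sigma\px W+(\py g_\sigma)W$.

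For \eqref{w3} let $\psi=\chi(x-b-\mu y^2)$, which equals $1$ on $\Omega(b,\mu)$. By \eqref{gauss}, $|\tau_\sigma\partial^\beta\psi|\le C_\beta e^{-b}\rho_{1,\kappa}$ for $|\sigma|\le k$ and every multi-index $\beta$. Hence $\rho_{1,\kappa}^{-1}\tau_B\Delta_{A\setminus B}\psi$ and its $x$-derivative are bounded by $Ce^{-b}\prod_{i\in A\setminus B}|h_i|^{1-\theta_i}$. Apply \eqref{mult}--\eqref{leib} to $f\psi$.
\end{proof}

The weight has to move with the flow. Let $\alpha\ge0$ and $J=[t_0,t_1]$, with $t_0\ge0$ and $4\alpha t_1<1$. Put $\ell(t)=1-4\alpha(t_0)(t-t_0)$, so that $\alpha(t)=\alpha(t_0)/\ell(t)$, and write $\rho(t)=\rho_{a,\alpha(t)}$. The operator
\[
U_tf(x,y)=\ell(t)^{1/2}f\big(x+\alpha(t)\ell(t)^2y^2,\ \ell(t)y\big)
\]
is unitary on $L^2$, commutes with Fourier multipliers in $x$, and satisfies
\begin{equation}\label{U}
U_t(\rho(t)f)=e^{ax}U_tf,\qquad \py U_t=\ell(t)\,U_t\Gamma_{\alpha(t)} .
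\end{equation}
Set
\[
\omega(t,\xi,\eta)=\xi^3-\frac{\eta^2}{\ell(t)^2\xi},\qquad \Theta_a(t)=\int_{t_0}^t\omega(t',\xi+ia,\eta)\,dt'\quad(a\ge0),
\]
and note that
\begin{equation}\label{im}
\operatorname{Im}\omega(t,\xi+ia,\eta)=3a\xi^2-a^3+\frac{a\eta^2}{\ell(t)^2(\xi^2+a^2)} .
\end{equation}

\begin{lemma}\label{lens}
Let $a\ge0$ and $t_0\le t'\le t\le t_1$. If $f$ and $\rho(t')f$ belong to $H^{-1,0}$, then
\[
\cF U_t\big(\rho(t)S(t-t')f\big)=e^{i\Theta_a(t)-i\Theta_a(t')}\,\cF U_{t'}\big(\rho(t')f\big).
\]
\end{lemma}

\begin{proof}
The chain rule and $\dot\ell=-4\alpha(t_0)$ give
\[
(\partial_t+\px^3+\ell^{-2}\px^{-1}\py^2)U_tz=U_t(\partial_t+\px^3+\px^{-1}\py^2)z .
\]
This proves the case $a=0$ for $\widehat f\in C_0^\infty(\{\xi\ne0\})$, and then in general by density.

Let $a>0$. After mollifying in $x$ we may suppose that $g=U_{t'}f$ and $e^{ax}g$ are in $L^2$. By the Paley--Wiener theorem, this means that for almost every $\eta$ the function $\widehat g(\cdot,\eta)$ extends to the Hardy space $H^2$ of the strip $0<\operatorname{Im}\xi<a$, with upper boundary value $\cF(e^{ax}g)$. By \eqref{im}, the symbol $e^{i\Theta_0(t)-i\Theta_0(t')}$ is holomorphic in the strip and bounded there by $e^{a^3(t-t')}$. It is continuous up to the boundary, except at $\xi=0$. Thus it preserves the Hardy space, and the identity follows on taking upper boundary values and using \eqref{U}.
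\end{proof}

For the rest of this section, $|J|\le1$ and $\alpha(t)\le1/8$ on $J$, so that $1/2\le\ell\le1$. Define
\[
\|W\|_{E_N}=\|W\|_{Y_N}+\|\Lambda_{\alpha(t)}W\|_{L^2(J\times\R^2)},\qquad
\|W\|_E^2=\sum_{N\ge1}N^{-1}\|P_NW\|_{E_N}^2 .
\]
We write $E_\alpha(J)$ when the parameters matter. Observe that
\[
\|W\|_E\sim\|W\|_Y+\|\Lambda_{\alpha(t)}W\|_{L^2(J;\cH)},\qquad E\subset L^2(J;H^{1/2,0})\subset L^2(J\times\R^2).
\]

\begin{lemma}\label{tri}
If $f\in Y\cap L^2(J\times\R^2)$, $W,\Phi\in E$, and $\Phi$ has bounded support in $\xi$, then
\[
\Big|\int_J\int_{\R^2}fW\Phi\Big|\le C\|f\|_Y\|W\|_E\|\Phi\|_E ,
\]
with $C$ independent of the support.
\end{lemma}

\begin{proof}
By \eqref{sob} and Bernstein's inequality, $\Phi,\px\Phi\in L^2_tL^\infty_{xy}$. By \eqref{mult}, the spatial integral is at most $C\|f\|_\cH\|W\|_{H^{1/2,0}}(\|\Phi\|_{L^\infty}+\|\px\Phi\|_{L^\infty})$, which is integrable in time. By dominated convergence we may therefore assume that $f$ and $W$ also have bounded support in $\xi$.

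Write $f_N=P_Nf$, and similarly for $W$ and $\Phi$. The terms in which all three frequencies are at least $2$ are covered by Theorem C(i). In each remaining term one frequency equals $1$, and the other two, $N$ and $N'$, are comparable. We use \eqref{sob}, Bernstein's inequality in $x$, and the bound $\|W_N\|_{L^2_{txy}}\le N^{-1}\|W_N\|_{E_N}$. They give
\begin{align*}
\Big|\iint f_1W_N\Phi_{N'}\Big|&\le\|f_1\|_{L^\infty_tL^2_yL^\infty_x}\|W_N\|_{L^2_tL^\infty_yL^2_x}\|\Phi_{N'}\|_{L^2_{txy}}\\
&\le CN^{-1}\|f_1\|_{Y_1}\|W_N\|_{E_N}\|\Phi_{N'}\|_{E_{N'}},\\
\Big|\iint f_NW_1\Phi_{N'}\Big|&\le\|f_N\|_{L^\infty_tL^2_{xy}}\|W_1\|_{L^2_tL^\infty_{xy}}\|\Phi_{N'}\|_{L^2_{txy}}\\
&\le CN^{-1}\|f_N\|_{Y_N}\|W_1\|_{E_1}\|\Phi_{N'}\|_{E_{N'}} .
\end{align*}
The second bound also holds with $W$ and $\Phi$ exchanged. Sum over $N\sim N'$ by the Cauchy--Schwarz inequality.
\end{proof}

The following weighted estimate is the main tool of the paper.

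\begin{proposition}\label{lin}
Let $0<a_0\le a\le1$, $\rho=\rho_{a,\alpha(t)}$, and
\[
z(t)=S(t-t_0)z_0-\int_{t_0}^tS(t-t')\px G(t')\,dt',\qquad t\in J,
\]
where $z_0,\rho(t_0)z_0\in\cH$ and $G,\rho G\in L^2(J\times\R^2)$. Suppose that $\rho G=\sum_lf_lW_l$ is a finite sum with $f_l\in Y\cap L^2(J\times\R^2)$ and $W_l\in E$. Then
\[
\|\rho z\|_E\le C(a_0)\Big(\|\rho(t_0)z_0\|_\cH+\sum_l\|f_l\|_Y\|W_l\|_E\Big).
\]
\end{proposition}

\begin{proof}
Let $W=\rho z$, $F=-(\px-a)(\rho G)$, and
\[
\beta_N=\sup\Big\{\Big|\int_J\jb{P_NF,\Phi}_{L^2}\,dt\Big|:\ \Phi=P_N\Phi,\ \|\Phi\|_{E_N}\le1\Big\}.
\]
This is finite, since $P_NF\in L^1(J;L^2)$. We first prove that
\begin{equation}\label{block}
\|P_NW\|_{E_N}\le C\big(\|P_NW(t_0)\|_{L^2}+\beta_N\big).
\end{equation}
Put $g=e^{-i\Theta_0(t)}\cF U_tP_NW$ and $\tilde F=e^{-i\Theta_0(t)}\cF U_tP_NF$. Lemma \ref{lens} with $a=0$ shows that $g=\cF U_{t_0}S(t_0-t)P_NW$. The same lemma with the given $a$ shows that, for almost every $\zeta$,
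\[
\partial_tg+qg=\tilde F,\qquad q=i\omega(t,\xi,\eta)-i\omega(t,\xi+ia,\eta).
\]
Let $p=\jb\xi^2+\eta^2\jb\xi^{-2}$. By \eqref{im} and a direct computation,
\[
\operatorname{Re}q\ge cp-C\ \text{ for all }\xi\ne0,\qquad |q|\le Cp\ \text{ for }|\xi|\ge2 .
\]
By \eqref{U}, the above change of unknown turns the $E_N$ norm into a norm equivalent to
\[
\|g\|_*=\|g\|_{V^2}+\|p^{1/2}g\|_{L^2_{t\zeta}},
\]
with $\sup_t\|g\|_{L^2}$ in place of $\|g\|_{V^2}$ when $N=1$. Therefore $|\int_J\jb{\tilde F,\Psi}dt|\le C\beta_N\|\Psi\|_*$ for all $\Psi$. Multiplying the equation by $\bar g$ and using Gronwall's lemma, we get
\begin{equation}\label{en}
\sup_t\|g\|_{L^2}^2+\|p^{1/2}g\|_{L^2_{t\zeta}}^2\le C\|g(t_0)\|_{L^2}^2+C\sup_t\Big|\int_{t_0}^t\jb{\tilde F,g}\,dt'\Big| .
\end{equation}
In particular the left side is finite.

For $N\ge2$ we must also bound the variation. Take consecutive intervals $J_j=[r_{j-1},r_j)$ in $J$, with midpoints $\bar r_j$, and put
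\[
d_j=g(r_j)-g(r_{j-1}),\qquad D^2=\sum_j\|d_j\|_{L^2}^2,\qquad
\varphi_j(t,\zeta)=\frac{\cosh(p(t-\bar r_j))}{\cosh(p|J_j|/2)} .
\]
The function $\varphi_j$ equals $1$ at both ends of $J_j$. On $J_j$ it satisfies $0\le\varphi_j\le1$ and $|\partial_t\varphi_j|\le p\varphi_j$, its total variation is at most $2$, and $\int_{J_j}p\varphi_j\,dt\le2$.

Let $\Psi=\sum_j1_{J_j}\varphi_jd_j$. Then $\|p^{1/2}\Psi\|^2_{L^2_{t\zeta}}\le2D^2$. Fix $\zeta$ and an increasing sequence of times. The squared increments of $\Psi(\cdot,\zeta)$ inside $J_j$ add up to at most $4|d_j(\zeta)|^2$, and at most two increments have exactly one endpoint in $J_j$. Hence the sum of all the squared increments is at most $C\sum_j|d_j(\zeta)|^2$. Integrating in $\zeta$, we obtain $\|\Psi\|_*\le CD$. On the other hand,
\[
d_j=\int_{J_j}\partial_t(\varphi_jg)\,dt=\int_{J_j}\big(\varphi_j\tilde F+(\partial_t\varphi_j-q\varphi_j)g\big)\,dt .
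\]
Pairing with $d_j$ and summing,
\[
D^2\le\Big|\int_J\jb{\tilde F,\Psi}\,dt\Big|+C\iint p|g||\Psi|\le CD\big(\beta_N+\|p^{1/2}g\|_{L^2_{t\zeta}}\big).
\]
Thus $\|g\|_*$ is finite and bounded by $C\beta_N$ plus a constant times the square root of the left side of \eqref{en}. For $N=1$ this is obvious. Testing with $\Psi=1_{[t_0,t)}g$ in \eqref{en} now gives $\|g\|_*^2\le C(\|g(t_0)\|_{L^2}^2+\beta_N^2+\beta_N\|g\|_*)$, which proves \eqref{block}.

It remains to sum. Choose $\Phi_N=P_N\Phi_N$ with $\|\Phi_N\|_{E_N}\le1$ and $\int_J\jb{P_NF,\Phi_N}dt\ge\beta_N/2$. For fixed $N_0$ let
\[
\beta^2=\sum_{N\le N_0}N^{-1}\beta_N^2,\qquad \Phi=\sum_{N\le N_0}N^{-1}\beta_N\,\overline{(\px+a)\Phi_N}.
\]
Then $\|\Phi\|_E\le C\beta$, and by Lemma \ref{tri}
\[
\beta^2\le2\iint\rho G\,\Phi\le C\beta\sum_l\|f_l\|_Y\|W_l\|_E .
\]
Let $N_0\to\infty$ and combine with \eqref{block}.
\end{proof}

\section{Proof of Theorem \ref{th2}}

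The plan is as follows. We take a solution $v$ whose datum lies in $H_m(\R^2)$ and agrees with $u_0$ inside a parabola. A rescaling makes both solutions small in $\cH$. The difference $w=u-v$ has an exponentially weighted datum, and Proposition \ref{lin} gives it the additional regularity contained in $\Lambda$ at almost every time. Restarting from such a time, we can apply one more difference operator to $w$. After $k$ steps we reach $H_m$. The next proposition carries this out for small solutions.

\begin{proposition}\label{core}
There is $\delta=\delta(k)\in(0,\delta_0/2)$ with the following property. Let $M\ge k+1$ be an integer, $\gamma\in(0,1]$, and
\[
0\le(1+\gamma)^{k+2}\kappa\le\mu,\qquad 4\mu M<1,\qquad \mu(M)\le1/8 .
\]
Let $u,v$ be solutions on $[0,M]$ with $\|u(t)\|_\cH,\|v(t)\|_\cH\le\delta$ for all $t$. Assume that $\|v(0)\|_{H_m}\le K$ and that $u(0)=v(0)$ on $\Omega(0,\kappa)$. Then
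\begin{equation}\label{coreest}
\|u(M)-v(M)\|_{H_m(\Omega(b,\mu(M)))}\le C(m,\gamma,M,K)\,e^{-b}\qquad\text{for all }b\in\R.
\end{equation}
\end{proposition}

\begin{proof}
Put $w=u-v$, $a_0=2^{-k}$ and $\alpha_j=(1+\gamma)^{j+1}\kappa$ for $0\le j\le k$. Note that $(1+\gamma)\alpha\le\alpha'\le\mu$ implies $(1+\gamma)\alpha(t)\le\alpha'(t)$ on $[0,M]$.

For $a\in[a_0,1]$ we may write $\rho_{a,\kappa}w(0)=(1-\chi(x-\kappa y^2-2))\rho_{a,\kappa}w(0)$. By \eqref{mult}, this has bounded norm in $\cH$. Hence, by \eqref{w1}, for every $R$,
\begin{equation}\label{init}
\|\rho_{a,\alpha}\tau_\sigma w(0)\|_\cH\le C_R\qquad\text{for } a\in[a_0,1],\ \alpha\in[\alpha_0,\mu],\ |\sigma|\le R .
\end{equation}
Until the last step we assume that $u,v\in C([0,M];H^\infty)$. We use only \eqref{init}, the bound $\|v(0)\|_{H_m}\le K$, and the bounds $\|u(t)\|_\cH,\|v(t)\|_\cH\le2\delta$. By \eqref{small} and Lemma \ref{pers}, on each interval $[n,n+1]\subset[0,M]$,
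\begin{equation}\label{uv}
\|u\|_Z+\|v\|_Z\le C_0\delta,\qquad \sum_A\sum_\bh\|\Delta_Av\|_Z^2\le C,
\end{equation}
where $C_0$ is an absolute constant.

We prove by induction on $j=0,\dots,k$ that, for every $R$,
\begin{equation}\label{ind}
\sum_\bh\|\rho_{a,\alpha(t)}\,\tau_\sigma\Delta_Aw\|^2_{E_\alpha([n,n+1])}\le C_R
\end{equation}
whenever
\[
|A|\le j,\qquad 2^{j-k}\le a\le1,\qquad \alpha_j\le\alpha\le\mu,\qquad |\sigma|\le R,\qquad j\le n<M .
\]
We abbreviate $\rho=\rho_{a,\alpha(t)}$.

\medskip
\noindent\underline{Case $j=0$}:

On $[0,1]$, the function $z=\tau_\sigma w$ solves $z=S(t)z(0)-I(f,z)$ with $f=\tau_\sigma(u+v)$. For small $\delta$ it is therefore the sum in $Z$ of the series $\sum_lz_l$, where $z_0=S(t)z(0)$ and $z_{l+1}=-I(f,z_l)$. All the $z_l$ are in $C([0,1];H^\infty)$. Proposition \ref{lin} gives, successively,
\[
\|\rho z_0\|_E\le C\|\rho(0)z(0)\|_\cH,\qquad \|\rho z_{l+1}\|_E\le C(a_0)\,\delta\,\|\rho z_l\|_E .
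\]
At each step the hypothesis $\rho fz_l\in L^2$ holds because $f$ is bounded and $E\subset L^2$. For $\delta$ small in terms of $a_0$, we conclude that $\rho z\in E$ and $\|\rho z\|_E\le C\|\rho(0)z(0)\|_\cH$. This also bounds $\|\rho(1)z(1)\|_\cH$, so the argument can be repeated on the following intervals. Together with \eqref{init}, this proves \eqref{ind} for $j=0$.

\medskip
\noindent\underline{Cases $1\le j\le k$}:

Only the sets with $|A|=j$ are new. Let $z=\tau_\sigma\Delta_Aw$, and write $A=A'\cup\{i\}$ with $|A'|=j-1$. By the previous case, applied with $\alpha_{j-1}$ on $[j-1,j]$, there is $t_*\in(j-1,j)$ such that
\[
\sum_{\bh'}\big\|\Lambda_{\alpha_{j-1}(t_*)}\big(\rho_{a,\alpha_{j-1}(t_*)}\Delta_{A'}w(t_*)\big)\big\|_\cH^2\le C .
\]
Since $\sum_{h\in\Sigma_i}|h|^{1-2\theta_i}<\infty$, estimate \eqref{w2} yields
\begin{equation}\label{restart}
\sum_\bh\|\rho(t_*)z(t_*)\|_\cH^2\le C .
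\end{equation}

The nonlinear term in the equation for $w$ is $\px(wv+w^2/2)$. By \eqref{leib}, the one in the equation for $z$ is $\px(fz+G_1+G_2)$, where
\begin{gather*}
f=\tau_\sigma\big(\tau_Av+\tfrac12w+\tfrac12\tau_Aw\big),\qquad
G_1=\sum_{B\subsetneq A}\tau_\sigma\Delta_Bw\cdot\tau_\sigma\tau_B\Delta_{A\setminus B}v,\\
G_2=\frac12\sum_{\emptyset\ne B\subsetneq A}\tau_\sigma\Delta_Bw\cdot\tau_\sigma\tau_B\Delta_{A\setminus B}w .
\end{gather*}
For fixed $\bh$, each $\tau_\sigma\Delta_Bw$, $B\subset A$, is a finite combination of translates of $w$. By the case $j=0$, its product with $\rho$ lies in $E$. So Proposition \ref{lin} applies, and $\|\rho z\|_E$ is finite.

Let $J$ be $[t_*,j]$ or one of the intervals $[n,n+1]$, $n\ge j$. In $\rho G_1$ we put the whole weight on the factor containing $w$. In $\rho G_2$ we put $\rho^{1/2}=\rho_{a/2,\alpha(t)}$ on each factor. By \eqref{uv}, the term $fz$ contributes at most $C(a_0)\delta\|\rho z\|_E$, which is absorbed. We are left with
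\begin{align*}
\|\rho z\|_{E_\alpha(J)}\le{}& C\|(\rho z)(\min J)\|_\cH+C\sum_{B\subsetneq A}\|\rho\,\tau_\sigma\Delta_Bw\|_{E_\alpha(J)}\|\Delta_{A\setminus B}v\|_{Y}\\
&+C\sum_{\emptyset\ne B\subsetneq A}\|\rho^{1/2}\tau_\sigma\Delta_Bw\|_{E_\alpha(J)}\|\rho^{1/2}\tau_\sigma\tau_B\Delta_{A\setminus B}w\|_{E_\alpha(J)} .
\end{align*}
In the two sums, each factor containing $w$ has at most $j-1$ differences, an exponent at least $2^{j-1-k}$, and a translation of size at most $R+k$. It is thus covered by the previous case. The factors containing $v$ are covered by \eqref{uv}. We square, sum over $(h_l)_{l\in A\setminus B}$, and then sum over $(h_l)_{l\in B}$, to get
\[
\sum_\bh\|\rho z\|_{E_\alpha(J)}^2\le C\sum_\bh\|(\rho z)(\min J)\|_\cH^2+C .
\]
Starting from \eqref{restart} and going through the intervals in order, we obtain \eqref{ind}.

\medskip
Now take $j=k$, $a=1$, $\alpha=\alpha_k$, $\sigma=0$ and $n=M-1$ in \eqref{ind}. Since $(1+\gamma)\alpha_k\le\mu$, estimate \eqref{w3} gives \eqref{coreest}.

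Finally we remove the smoothness assumption. Convolve both data with a nonnegative mollifier supported in the unit ball. The result is an average of translates, so \eqref{init} and the bound by $K$ hold uniformly for the new data. By \eqref{small}, applied $M$ times, the corresponding smooth solutions exist on $[0,M]$ and converge to $u$ and $v$ in $C([0,M];\cH)$. In particular their norms are eventually at most $2\delta$. They satisfy \eqref{coreest} with a uniform constant, and the estimate passes to the limit by weak compactness in $H_m$.
\end{proof}

We turn to solutions of arbitrary size. If $u$ is a solution, so is
\[
u_\lambda(x,y,t)=\lambda^2u(\lambda x,\lambda^2y,\lambda^3t).
\]
For the corresponding rescaling of functions of $(x,y)$ we have $\|f_\lambda\|_{H_m}^2=\lambda\int m(\lambda\xi,\lambda^2\eta)^2|\widehat f|^2d\zeta$. Since $\lambda\jb{\lambda\xi}^{-1}\le\jb\xi^{-1}$ for $0<\lambda\le1$, there is $c_m>0$ such that
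\begin{equation}\label{scale}
\lambda^{c_m}\|f\|_{H_m}\le\|f_\lambda\|_{H_m}\le\|f\|_{H_m},\qquad 0<\lambda\le1 .
\end{equation}
By dominated convergence, $\|f_\lambda\|_\cH\to0$ as $\lambda\to0$. By \eqref{scale}, the convergence is uniform on compact subsets of $\cH$.

Let $u,\kappa,\mu,T$ be as in Theorem \ref{th2}, and fix $\gamma\in(0,1]$ with $(1+\gamma)^{k+2}\kappa\le\mu$. Suppose that $v$ is a solution on $[0,T']$, $T'\le T$, with $v(0)\in H_m$ and $v(0)=u_0$ on $\Omega(x_1,\kappa)$. We claim that there are $M$ and $C$ such that, for $0<t\le T'$, $\lambda=(t/M)^{1/3}$ and all $d\in\R$,
\begin{equation}\label{comp}
\|u(t)\|_{H_m(\Omega(x_1+d,\,\mu(t)))}\le C+C\lambda^{-c_m}e^{-d/\lambda}.
\end{equation}
By translation we may assume $x_1=0$. The orbits of $u$ and $v$ are compact in $\cH$. So we can fix an integer $M\ge\max\{k+1,\,T,\,8T\mu(T)\}$ so large that, for every $\lambda\le(T'/M)^{1/3}$, the norms of $u_\lambda$ and $v_\lambda$ in $\cH$ are at most $\delta$ on $[0,M]$. Lemma \ref{pers}, applied $M$ times with $\lambda=(T'/M)^{1/3}$, shows that $v$ is bounded in $H_m$ on $[0,T']$.

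Now let $\lambda=(t/M)^{1/3}$. The rescaling turns $\Omega(d,\kappa)$ into $\Omega(d/\lambda,\lambda^3\kappa)$. Also $(\lambda^3\mu)(M)=\lambda^3\mu(t)\le1/8$. Hence Proposition \ref{core} applies to $u_\lambda$ and $v_\lambda$, with parameters $\lambda^3\kappa$, $\lambda^3\mu$ and $K=\|v(0)\|_{H_m}$, and its constant does not depend on $t$. Undoing the rescaling with \eqref{scale} gives \eqref{comp}.

To finish, let $g\in H_m(\R^2)$ be real and equal to $u_0$ on $\Omega(x_0,\kappa)$. We use \eqref{comp} twice.

First take $v(0)=g$ and $x_1=x_0$. By Theorem A, $v$ exists on some $[0,T']$, and we may assume $T'\le\min\{T,\epsilon/(2\nu)\}$. With $d=\epsilon/2$, the right side of \eqref{comp} stays bounded as $t\to0$. This proves \eqref{main} on $[0,T']$.

Next take $v(0)=\chi(x-x_1)g\in H_m$, with $x_1\ge x_0$. It equals $u_0$ on $\Omega(x_1,\kappa)$. By \eqref{mult} and density, its norm in $\cH$ tends to $0$ as $x_1\to\infty$. So for large $x_1$ the solution $v$ exists on all of $[0,T]$. With $d=x_0-\nu T-x_1$, the right side of \eqref{comp} is bounded for $T'\le t\le T$. This proves \eqref{main} on $[T',T]$, and Theorem \ref{th2} follows. \qed

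\section{Proof of Theorem \ref{th3}}

Let $\cX$ be the space of real functions in $L^2(\R^2)$ that vanish on $\Omega(0,\kappa)$, and let $\cX_r$ be its open ball of radius $r$ centered at the origin. The next lemma transfers a loss of regularity from the linear flow to the nonlinear one.

\begin{lemma}\label{baire}
Given $t,c_0>0$ there is $r_0>0$ with the following property. Let $O\subset\R^2$ be open. Suppose that there are a bounded sequence $g_n\in\cX$ and real $\psi_n\in C_0^\infty(O)$ such that $\|\psi_n\|_{H^{-s}}\to0$ for all $s>0$, and
\[
\liminf_{n\to\infty}\jb{S(t)g_n,\psi_n}\ge c_0\sup_n\|g_n\|_\cH\,\sup_n\|\psi_n\|_{H^{1/2,0}}>0 .
\]
Then, for $r\le r_0$, the data $u_0\in\cX_r$ such that $u(t)\in H^s(O)$ for some $s>0$ form a meagre subset of $\cX_r$.
\end{lemma}

\begin{proof}
Choose $r_0$ so that \eqref{nearlin} holds on $[0,t]$ and $C_tr_0<c_0$. The set in question is the union of the sets
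\[
F_j=\{u_0\in\cX_r:\|u(t)\|_{H^{1/j}(O)}\le j\},\qquad j\ge1 .
\]
They are closed in $\cX_r$ by \eqref{nearlin} and weak compactness. Suppose that $u_0$ is an interior point of $F_j$. For a small $\varepsilon>0$, all the data $u_0+\varepsilon g_n$ lie in $F_j$. Their solutions $u_n$ then satisfy
\[
|\jb{u_n(t)-u(t),\psi_n}|\le2j\|\psi_n\|_{H^{-1/j}}\to0 .
\]
By \eqref{nearlin}, $\jb{S(t)g_n,\psi_n}\le o(1)+C_tr\|g_n\|_\cH\|\psi_n\|_{H^{1/2,0}}$, contrary to the hypothesis.
\end{proof}

We use the operators $U_t$ with $t_0=0$ and $\alpha=\kappa$. Thus $U_0f(x,y)=f(x+\kappa y^2,y)$, and $U_0\cX$ consists of the real $L^2$ functions supported in $\{x\le0\}$.

\medskip
\noindent\underline{Part (a)}:

Let $\mathcal R=U_0S(-T)$. It is unitary and commutes with $\jb{D_x}$. For fixed $\xi\ne0$, $S(T)$ acts in $y$ by convolution with a multiple of $e^{i\kappa\xi y^2}$, since $4\kappa T=1$. Consequently, for some function $c(\xi)$,
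\[
\cF_x(\mathcal R^{-1}F)(\xi,y)=c(\xi)\,e^{i\kappa\xi y^2}\,\widehat F(\xi,2\kappa\xi y).
\]
Hence $\mathcal R(e^{iny}\psi)=Q_n\mathcal R\psi$, where $Q_n$ is the multiplier with symbol $e^{in\eta/(2\kappa\xi)}$.

Let $\Pi_\pm$ be the projections onto $\pm\eta>0$, and put $\chi_-=1-\chi(x)$. For every $F\in L^2$,
\begin{equation}\label{escape}
\|\chi_-Q_{\pm n}F-Q_{\pm n}\Pi_\mp F\|_{L^2}\to0\qquad\text{as }n\to+\infty .
\end{equation}
By density it suffices to check this for $\widehat F\in C_0^\infty(\{\xi\eta\ne0\})$. The phase $x\xi\pm n\eta/(2\kappa\xi)$ has $\xi$-derivative $x\mp n\eta/(2\kappa\xi^2)$. For large $n$ this is at least $c(n+|x|)$ in absolute value if $\pm\eta>0$ and $x\le0$, or if $\pm\eta<0$ and $x\ge-1$. One integration by parts in $\xi$ and Plancherel's theorem in $y$ give \eqref{escape}.

Given a ball $O$, take a real $\psi\in C_0^\infty(O)$, $\psi\ne0$, and set
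\[
\psi_n=\psi\cos(ny),\qquad g_n=U_0^{-1}\big(\chi_-\mathcal R\jb{D_x}\psi_n\big).
\]
The sequence $g_n$ is bounded in $\cX$, and $\|\psi_n\|_{H^{-s}}\to0$ for $s>0$. By \eqref{mult}, both $\|g_n\|_\cH$ and $\|\psi_n\|_{H^{1/2,0}}$ are at most $C\|\psi\|_{H^{1/2,0}}$, with $C$ absolute. Put $F=\mathcal R\psi$. By \eqref{escape} and the Riemann--Lebesgue lemma,
\[
\jb{S(T)g_n,\psi_n}=\tfrac14\big\langle\chi_-(Q_n+Q_{-n})\jb{D_x}F,\ (Q_n+Q_{-n})F\big\rangle\longrightarrow\tfrac14\|\psi\|_{H^{1/2,0}}^2 .
\]
So Lemma \ref{baire} applies with a constant $c_0$ that does not depend on $O$. Let $O$ run over the balls with rational center and radius. By Baire's theorem, for every small $r$ there is $u_0\in\cX_r$ with $u(T)\notin H^s(O)$ for all $s>0$ and all balls $O$. The smoothness for $0<t<T$ is given by Corollary \ref{cor}.

\medskip
\noindent\underline{Part (b)}:

By Lemma \ref{lens}, $L=U_tS(t)U_0^{-1}$ is a Fourier multiplier. Let $G=1_{\{x<0\}}e^x\varphi(y)$, with $\varphi\in C_0^\infty(\R)$ real and nonzero. Using Lemma \ref{lens} and \eqref{im}, and keeping only the frequencies $|\xi|\le1$, we find
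\[
\|e^{ax}LG\|_{L^2}\ge c\,a^{-1}e^{ta^3-3ta},\qquad a\ge1 .
\]
This is not $O(e^{ab})$, so $LG$ does not vanish on $\{x>b\}$. Choose a real $\Psi\in C_0^\infty(\{x>b\})$ with $\jb{LG,\Psi}>0$, and put
\[
g_n=U_0^{-1}\tau_{(0,-n)}G\in\cX,\qquad \psi_n=U_t^{-1}\tau_{(0,-n)}\Psi\in C_0^\infty(\Omega(b,\kappa(t))).
\]
The quantities $\jb{S(t)g_n,\psi_n}=\jb{LG,\Psi}$, $\|g_n\|_{L^2}$, $\|g_n\|_\cH$ and $\|\psi_n\|_{H^{1/2,0}}$ do not depend on $n$. Moreover, $\psi_n$ is a translate of $\psi_0(x-2\kappa ny,y)$. Therefore
\[
\|\psi_n\|_{H^{-s}}^2=\int\jb{(\xi,\eta-2\kappa n\xi)}^{-2s}|\widehat{\psi_0}(\xi,\eta)|^2\,d\xi\,d\eta\longrightarrow0\qquad(s>0).
\]
Lemma \ref{baire}, with $O=\Omega(b,\kappa(t))$, and Baire's theorem complete the proof. \qed

\end{document}
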